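# RECOVERING A CONVEX BODY FROM THE PHASE OR FROM THE REAL ZEROS OF ITS FOURIER TRANSFORM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex body in $\mathbb R^n$ is determined by the phase of the Fourier transform of its indicator function, and that every origin-symmetric convex body is determined by the real zeros of this transform. The dimension is arbitrary, and no smoothness, curvature or irreducibility is assumed. Both facts follow from an extremal property: any nonzero compactly supported distribution with the same phase, or with the same real zeros, has a support whose convex hull contains the body (up to translation in the second case). This contrasts with recovery from the modulus, which fails for $n\ge4$.

## 1. Introduction

This paper deals with two inverse problems in which a convex body has to be found from its Fourier transform after all information on the size of the transform has been discarded. In the first problem only the argument is kept, and in the second only the points where the transform vanishes.

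By a convex body we mean a compact convex set $K\subset\mathbb R^n$, $n\ge2$, with nonempty interior. For a compactly supported distribution $u$ we put $\hat u(\zeta)=\langle u,e^{-i\zeta\cdot x}\rangle$, $\zeta\in\mathbb C^n$, and denote by $\operatorname{ch}u$ the convex hull of its support.

The best studied question of this kind is the opposite one, namely Matheron's covariogram problem, where the phase is lost. Averkov and Bianchi [1] settled it for $n=2$, Bianchi [2] constructed counterexamples for $n\ge4$, and the case $n=3$ was recently completed by Liu, Lu, Sun and Yang [3]. Together these works give the following answer.

**Theorem 1.** *The restriction of $|\hat 1_K|$ to $\mathbb R^n$ determines every convex body $K\subset\mathbb R^n$ up to translation and reflection in a point if and only if $n\le3$.*

Recovery from the phase alone goes back to Hayes, Lim and Oppenheim [4]; for several variables see Hayes [5] and Sanz and Huang [6]. These uniqueness theorems require the transform to be irreducible, or at least to have no symmetric factors. For $\hat 1_K$ such a hypothesis fails for balls and parallelepipeds, and finding geometric conditions for irreducibility was posed as a difficult problem in [7, Problem 3]. So these theorems do not answer the following question.

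**Inverse Problem 1.** Given the argument of $\hat 1_K(\xi)$ at all $\xi\in\mathbb R^n$ where $\hat 1_K(\xi)\ne0$, find $K$.

In 1986, Kobayashi asked whether the zero set of $\hat 1_K$ in $\mathbb C^n$ determines $K$ up to translation (see [8, 9] and [7, Problem 2]). He solved this for smooth planar bodies of positive curvature, and in all dimensions he obtained the following asymptotics. Bianchi [7] later reduced the required smoothness to a finite order.

**Theorem 2.** *Let $\partial K$ be of class $C^\infty$ with positive Gauss curvature. Denote by $w(\theta)$ the width of $K$ in a direction $\theta$, and by $\kappa(\theta)$ the curvature at the point with outer normal $\theta$. Then the large zeros of $z\mapsto\hat 1_K(z\theta)$ in the right half-plane have the form*
$$
\frac{\pi(4j+n-1)}{2w(\theta)}+i\,\frac{\log\kappa(\theta)-\log\kappa(-\theta)}{2w(\theta)}+O\Big(\frac1j\Big),\qquad j\to\infty .
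$$

Since $K$ and $-K$ have the same *real* zeros, the real form of Kobayashi's question can have a positive answer only for centrally symmetric bodies.

**Inverse Problem 2.** Given the set $\{\xi\in\mathbb R^n:\hat 1_K(\xi)=0\}$ for a body $K=-K$, find $K$.

Under the hypotheses of Theorem 2, the real zeros on each line give the width, and hence the symmetric body. In the plane, every line through the origin carries real zeros of the full density, multiplicities being counted; see Benguria, Levitin and Parnovski [10]. The same authors observed that this breaks down in $\mathbb R^3$, where the axis of a double cone carries no real zeros at all. We know of no earlier solution of either inverse problem for general convex bodies.

We solve both problems in all dimensions, allowing also an unknown density. From now on,
$$
f=\varphi\,1_K,\qquad F=\hat f,
$$
where $K$ is a convex body and $\varphi$ is a strictly positive Lipschitz function on $K$. Our main results are the next two theorems.

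**Theorem 3.** *If $u\ne0$ is a compactly supported distribution and $\hat u\,\overline F\ge0$ on $\mathbb R^n$, then $K\subset\operatorname{ch}u$. In particular, two convex bodies whose Fourier transforms have the same phase coincide.*

**Theorem 4.** *Let $f$ be even. If $u\ne0$ is a compactly supported distribution and $\hat u$ vanishes at all real zeros of $F$, then $\operatorname{ch}u$ contains a translate of $K$. In particular, two origin-symmetric convex bodies whose Fourier transforms have the same real zeros coincide.*

Theorem 4 also gives an exact completeness criterion.

**Corollary 1.** *Let $f$ be even and let $\Omega$ be a convex body. The system $\{e^{i\xi\cdot x}:\xi\in\mathbb R^n,\ F(\xi)=0\}$ is complete in $L_2(\Omega)$ if and only if $\Omega$ contains no translate of $K$.*

Neither convexity nor positivity of $\varphi$ up to the boundary can be dropped in Theorem 3. Indeed, let $Q$ be the unit cube centred at the origin, let $e_1$ be the first coordinate vector, and put
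$$
A=\bigcup_{j=\pm1,\pm2}(Q+je_1),\qquad u=1_{Q+e_1}-1_Q+1_{Q-e_1}.
$$
Then $\hat 1_A=(2+2\cos\xi_1)\hat u$, although $A\not\subset\operatorname{ch}u$. Further, $1_Q*1_Q$ is Lipschitz and positive inside $2Q$, but has the same phase as the Dirac measure. We also stress that Kobayashi's original question on the complex zeros of non-symmetric bodies is not settled here.

The gradient of $1_K$ vanishes inside $K$, so our theorems are related to the principle that a spectral gap forces oscillation (see [11]). The proof, however, is different. We show that on suitable lines, close to the normals of $K$, almost all zeros of a cosine transform of $f$ are real and simple. Then we use convexity of an averaged growth function to pass from these few lines to the whole space.

The first of these steps is carried out in Section 2 (Lemma 1) and the second in Section 3 (Lemmas 2–4). Section 4 contains the proofs of Theorems 3 and 4. Below, $h$ is the support function of $K$, $\sigma$ is the surface measure on $\partial K$, and $\nu$ is the outer unit normal, defined $\sigma$-a.e. The image of $\sigma$ under $\nu$ is the surface area measure $S_K$ on the unit sphere $\mathbb S$. The letters $c$ and $C$ stand for various positive constants, which do not depend on the large parameter or on the direction.

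## 2. Real zeros of the cosine transforms

For $\theta\in\mathbb S$ put
$$
\omega=\frac{h(\theta)+h(-\theta)}2,\qquad m=\frac{h(\theta)-h(-\theta)}2,\qquad s(x)=x\cdot\theta-m,
$$
so that $|s|\le\omega$ on $K$. Consider the even entire function
$$
X_\theta(z)=\int f(x)\cos(zs(x))\,dx=\frac12\Big(e^{imz}F(z\theta)+e^{-imz}F(-z\theta)\Big).\tag{1}
$$
Let $N_\theta(r)$ be the sum of $\log^+(r/|z|)$ over all zeros $z$ of $X_\theta$ *except the simple real ones*, taken with multiplicities.

**Lemma 1.** *For each $\theta_0\in\operatorname{supp}S_K$ there exist $\theta_r\in\mathbb S$ such that $\theta_r\to\theta_0$ and $N_{\theta_r}(r)=o(r)$ as $r\to\infty$.*

The proof is preceded by four propositions. As $X_\theta$ and $S_K$ are unchanged when $f$ is translated, in this section we assume that $B(0,\rho)\subset K\subset B(0,d)$. For a function $Y$ on the real line, denote
$$
[Y]_r=\int_{\mathbb R}|Y(t)|^2|t|^{n+1}k_r(t)\,dt,\qquad k_r(t)=\frac r{\pi(r^2+t^2)} .
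$$

**Proposition 1.** *Let $p$ be a real Lipschitz function on $K$, let $u=p1_K$, and let $\psi\in C(\mathbb S)$ be even. Then*
$$
\lim_{r\to\infty}\int_{\mathbb S}[\hat u(\cdot\,\theta)]_r\,\psi(\theta)\,d\theta=\frac{(2\pi)^n}\pi\int_{\partial K}p^2\psi(\nu)\,d\sigma .
$$

*Proof.* Let $\Pi_r$ be the image of the measure $(2\pi)^{-n}r|\hat u(\xi)|^2d\xi$ under the map $\xi\mapsto\eta=\xi/r$. In polar coordinates, the integral on the left equals
$$
\frac{2(2\pi)^n}\pi\int\psi\Big(\frac\eta{|\eta|}\Big)\frac{|\eta|^2}{1+|\eta|^2}\,d\Pi_r(\eta).\tag{2}
$$
For $e\in\mathbb R^n$, Plancherel's theorem gives
$$
\int2(1-\cos\eta\cdot e)\,d\Pi_r(\eta)=r\|u(\cdot+e/r)-u\|_2^2 .\tag{3}
$$
The right-hand side does not exceed $C|e|$. Moreover, it tends to $\int_{\partial K}p^2|e\cdot\nu|\,d\sigma$. Indeed, the set $K\cap(K-e/r)$ contributes $O(1/r)$, while the rest comes from the two end pieces of length $|e|/r$ of each chord parallel to $e$, to which dominated convergence applies.

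Averaging (3) over $|e|\le1/\lambda$, we get $\int\min\{1,|\eta|^2/\lambda^2\}\,d\Pi_r\le C/\lambda$ for all $\lambda>0$. Hence the measures $|\eta|^2(1+|\eta|^2)^{-1}\Pi_r$ are bounded and tight on $\mathbb R^n\setminus\{0\}$. Each of their weak limit points has the form $|\eta|^2(1+|\eta|^2)^{-1}\Pi$, where $\Pi$ is even and
$$
\int2(1-\cos\eta\cdot e)\,d\Pi(\eta)=\int_{\partial K}p^2|e\cdot\nu|\,d\sigma,\qquad e\in\mathbb R^n .
$$
By uniqueness in the Lévy–Khintchine formula [12, Theorem 8.1], this identity determines $\Pi$. It is satisfied by the image of $p^2(x)\,d\sigma(x)\,dt/(2\pi t^2)$ under the map $(x,t)\mapsto t\nu(x)$, $t\in\mathbb R\setminus\{0\}$. Substituting this measure into (2) gives the assertion. $\square$

Introduce the functions
$$
E_\theta=\omega X_\theta+iX_\theta',\qquad R_\theta=X_\theta''+\omega^2X_\theta ,
$$
which are connected by the identity
$$
\big(e^{i\omega t}E_\theta(t)\big)'=ie^{i\omega t}R_\theta(t).\tag{4}
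$$
The next proposition shows that, on average, $X_\theta$ almost solves the equation $X''+\omega^2X=0$.

**Proposition 2.** *As $r\to\infty$, we have $\int_{\mathbb S}[E_\theta]_r\,d\theta=O(1)$ and $\int_{\mathbb S}[R_\theta]_r\,d\theta=o(1)$.*

*Proof.* Put $u_\alpha=x^\alpha f$. For real $t$ we have $|E_\theta(t)|\le C\sum_{|\alpha|\le1}|\hat u_\alpha(t\theta)|$, so the first estimate follows from Proposition 1. Further, $R_\theta(t)=\operatorname{Re}\big(e^{imt}\widehat{q_\theta f}(t\theta)\big)$, where
$$
q_\theta(x)=\omega^2-s^2(x)=\big(h(\theta)-x\cdot\theta\big)\big(h(-\theta)+x\cdot\theta\big)=\sum_{|\alpha|\le2}a_\alpha(\theta)x^\alpha
$$
with real, even and continuous $a_\alpha$. Therefore,
$$
R_\theta^2(t)\le\sum_{\alpha,\beta}a_\alpha(\theta)a_\beta(\theta)\operatorname{Re}\big(\hat u_\alpha\overline{\hat u_\beta}\big)(t\theta).
$$
Applying the polarized form of Proposition 1 to each term, we obtain
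$$
\limsup_{r\to\infty}\int_{\mathbb S}[R_\theta]_r\,d\theta\le C\int_{\partial K}\varphi^2(x)\,q_{\nu(x)}^2(x)\,d\sigma(x).
$$
The last integral vanishes because $x\cdot\nu(x)=h(\nu(x))$. $\square$

Lower estimates for $E_\theta$ will be expressed through the function
$$
v(\eta)=\int_Ke^{\eta\cdot y-h(\eta)}\,dy,\qquad\eta\in\mathbb R^n ,
$$
which measures the size of the caps of $K$. The following statement is akin to the economic cap covering theorem of Bárány and Larman [13]. We give a direct proof.

**Proposition 3.** *If $\Gamma\subset\mathbb S$ is a neighbourhood of a point $\theta_0\in\operatorname{supp}S_K$, then for large $r$*
$$
\int_\Gamma v^2(r\theta)\,d\theta\ge c\,r^{-n-1},
$$
*where $c$ may depend on $\Gamma$. Moreover, $v(r\theta)\ge cr^{-n}$ for large $r$ and all $\theta\in\mathbb S$.*

*Proof.* Let $\nu$ be an outer unit normal at $x\in\partial K$. The cap $G=\{y\in K:r(x-y)\cdot\nu\le1\}$ contains $x+(K-x)/(2dr)$, and hence a ball of radius $\rho/(2dr)$. This gives the last assertion.

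By John's theorem, there is an ellipsoid $\mathcal E\supset G-G$, centred at the origin, with $|\mathcal E|\le(2n)^n|G|$. Its polar satisfies
$$
|\mathcal E^\circ|\ge c/|G|,\qquad\mathcal E^\circ\subset B(0,dr/\rho).
$$
Let $0<\beta\le1$ and $\eta=r\nu+\eta'$ with $\eta'\in\beta\mathcal E^\circ$. For $y\in G$ we have $-2\le\eta\cdot(y-x)\le1$. For $y\in K\setminus G$ put $\tau=r(x-y)\cdot\nu>1$. Then $x+(y-x)/\tau\in G$, whence $\eta'\cdot(y-x)\le\tau$ and $\eta\cdot(y-x)\le0$. Consequently,
$$
h(\eta)-\eta\cdot x\le1,\qquad v(\eta)\ge e^{-3}|G| .
$$

Fix $\beta$ so small that $|\nu-\theta_0|<\beta$ forces all these $\eta$ to lie in the set $\Lambda=\{t\theta:r/2\le t\le2r,\ \theta\in\Gamma\}$. Denote $\Sigma_\eta=\{x\in\partial K:h(\eta)-\eta\cdot x\le1\}$. We have shown that
$$
\int_\Lambda v(\eta)\,1_{\Sigma_\eta}(x)\,d\eta\ge e^{-3}|G|\,\beta^n|\mathcal E^\circ|\ge c\qquad\text{whenever }|\nu(x)-\theta_0|<\beta .
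$$
Such points $x$ form a set of positive measure $\sigma$, independent of $r$. Integration over this set yields
$$
\int_\Lambda v(\eta)\,\sigma(\Sigma_\eta)\,d\eta\ge c .
$$

On the other hand, for $\eta\in\Lambda$ the set $\{\lambda x:x\in\Sigma_\eta,\ 1-1/r\le\lambda\le1\}\subset K$ has volume at least $\rho\,\sigma(\Sigma_\eta)/(nr)$, and $\eta\cdot y-h(\eta)\ge-1-2d$ on it. Thus $\sigma(\Sigma_\eta)\le Crv(\eta)$. Since $v(t\theta)$ is nonincreasing in $t>0$, we arrive at
$$
\frac cr\le\int_\Lambda v^2(\eta)\,d\eta\le(2r)^n\int_\Gamma v^2(r\theta/2)\,d\theta .
$$
It remains to replace $r$ with $2r$. $\square$

**Proposition 4.** *Let $\Gamma$ be as in Proposition 3. For large $r$ one can choose $\theta=\theta(r)\in\Gamma$ and $\delta_r>0$, $\delta_r\to0$, so that, with $b=\delta_rv(r\theta)$:*

*(i) the set $\{t\in[0,r]:|E_\theta(t)|<b\}$ has measure $o(r)$;*

*(ii) $\int_{\varepsilon r}^rR_\theta^2(t)\,dt\le C\varepsilon^{-n-1}r\delta_r^2b^2$ for each $\varepsilon\in(0,1)$.*

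*Proof.* Define $\delta_r$ by $\delta_r^4=r^{-1}+\int_{\mathbb S}[R_\theta]_r\,d\theta$. By Proposition 2, $\delta_r\to0$, and the integral of $[E_\theta]_r+\delta_r^{-4}[R_\theta]_r$ over $\Gamma$ is bounded. Comparing this with Proposition 3, we find $\theta\in\Gamma$ such that
$$
[E_\theta]_r+\delta_r^{-4}[R_\theta]_r\le Cr^{n+1}v^2(r\theta).\tag{5}
$$
As $k_r\ge1/(2\pi r)$ on $[0,r]$, this gives (ii).

The function $e^{i\omega z}E_\theta(z)$ is bounded in the upper half-plane. Its value at $z=ir$ is
$$
e^{-\omega r}\int f\cdot(\omega\cosh rs+s\sinh rs)\,dx\ge\frac\omega2\int f\,e^{r(s-\omega)}dx\ge c\,v(r\theta).
$$
Hence the Poisson inequality gives $\int k_r\log|E_\theta|\,dt\ge\log v(r\theta)-C$. Put
$$
\mu(t)=\frac{|E_\theta(t)|}{v(r\theta)}\Big(\frac{|t|}r\Big)^{(n+1)/2}.
$$
Since $\int k_r(t)\log(|t|/r)\,dt=0$, we get $\int k_r\log\mu\,dt\ge-C$. By (5), we also have $\int k_r\log^+\mu\,dt\le\int k_r\mu^2dt\le C$. Therefore,
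$$
\int k_r\log^+(1/\mu)\,dt\le C .
$$
On the set in (i) we have $\mu<\delta_r$, so its measure does not exceed $Cr/\log(1/\delta_r)$. $\square$

We can now count the zeros.

*Proof of Lemma 1.* Fix a neighbourhood $\Gamma$ of $\theta_0$ and take $\theta=\theta(r)$ and $b$ from Proposition 4. Fix also $\varepsilon\in(0,1)$ and $\ell>2\pi/\rho$. Cut $[\varepsilon r,r]$ into open intervals of length $\ell$, discarding the remainder. Call such an interval $I$ *good* if
$$
|E_\theta(t_0)|\ge b\ \text{ for some }t_0\in I,\qquad\int_I|R_\theta|\,dt\le\frac b2 .
$$
By (i), the first condition fails for $o(r)$ intervals. If the second one fails, then $\int_IR_\theta^2\,dt\ge b^2/(4\ell)$, and by (ii) this also happens for $o(r)$ intervals only.

On a good interval, (4) shows that $e^{i\omega t}E_\theta(t)$ differs from its value at $t_0$ by at most half the modulus of this value. Thus $E_\theta\ne0$ on $I$, and a continuous branch of $\arg E_\theta(t)+\omega t$ oscillates by at most $\pi/3$. It follows that $\operatorname{Re}E_\theta=\omega X_\theta$ has at least $\omega\ell/\pi-2$ zeros in $I$. They are simple, since $\operatorname{Im}E_\theta=X_\theta'$.

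So, uniformly in $\tau\in[\varepsilon r,r]$, the function $X_\theta$ has at least $(\omega/\pi-2/\ell)(\tau-\varepsilon r)-o(r)$ simple zeros in $(0,\tau]$. As $X_\theta$ is even, the sum of $\log^+(r/|t|)$ over its simple real zeros is at least
$$
2\Big(\frac\omega\pi-\frac2\ell\Big)\Big(1-\varepsilon-\varepsilon\log\frac1\varepsilon\Big)r-o(r).
$$
On the other hand, $|X_\theta(z)|\le X_\theta(0)e^{\omega|\operatorname{Im}z|}$. By Jensen's formula, the same sum over all zeros does not exceed $2\omega r/\pi$. Since $\theta(r)$ does not depend on $\varepsilon$ or $\ell$, we may let $\varepsilon\to0$ and $\ell\to\infty$, which gives $N_{\theta(r)}(r)=o(r)$. Finally, a diagonal choice over shrinking neighbourhoods $\Gamma$ produces the required $\theta_r$. $\square$

## 3. Growth of the real factors of $F$

Let $\operatorname{div}F$ be the zero divisor of $F$ in $\mathbb C^n$. We call a divisor $D$ *admissible* if $0\le D\le\operatorname{div}F$ and $D$ is invariant under both $\zeta\mapsto-\zeta$ and $\zeta\mapsto\bar\zeta$. Factorizations of $\hat 1_K$ by means of its divisor were used in [3]. The next lemma is a simple variant of [3, Lemma 2.2].

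**Lemma 2.** *An admissible $D$ is the divisor of an even entire function $g$ of exponential type, real on $\mathbb R^n$, with $g(0)=1$. If $|\theta|=1$ and $\mathsf n_\theta(\tau)$ is the number of zeros of $z\mapsto g(z\theta)$ in the disc $|z|\le\tau$, then*
$$
\mathsf n_\theta(\tau)\le C\tau,\qquad\log|g(z\theta)|\le\int_0^\infty\frac{|z|^2}{\tau^2+|z|^2}\,\frac{\mathsf n_\theta(\tau)}\tau\,d\tau .\tag{6}
$$

*Proof.* Since $F$ has exponential type, the counting function of $D$ is $O(r)$. By the Lelong–Stoll theorem [14, Chapter 3], such a divisor is the divisor of an entire function $g$ of order at most one. As $F(0)>0$, after multiplying $g$ by the exponential of an affine function we have $g(0)=1$ and $\nabla g(0)=0$.

For any unit vector $\theta\in\mathbb C^n$, the zeros of $g(z\theta)$ come in pairs $\pm z_j$, and Hadamard's theorem gives
$$
g(z\theta)=\prod_j\big(1-z^2/z_j^2\big).
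$$
Hence $g$ is even and is uniquely determined by $D$ and the normalization. The latter implies $g(\bar\zeta)=\overline{g(\zeta)}$. The first estimate in (6) follows from Jensen's formula for $F(z\theta)$, and the second one from the product. Together they show that $g$ has exponential type. $\square$

The growth of $g$ need not be regular, so we average it over the scales. The underlying limit-set technique is classical; see [15, Chapter 16] and [16]. For an entire function $W\not\equiv0$ put
$$
W_t(\zeta)=\frac{\log|W(t\zeta)|}t,\qquad W^T=\frac1{\log T}\int_1^TW_t\,\frac{dt}t .
$$
Let $\mathcal A$ be the class of those $W$ for which the family $\{W_t\}_{t\ge1}$ is bounded in $L_{1,\rm loc}(\mathbb C^n)$. Such a family is locally uniformly bounded above.

We use the compactness theorem [15, Theorem 4.1.9]. It says that a sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L_{1,\rm loc}$ to a subharmonic function. In the latter case the limit majorizes the pointwise upper limit of the subsequence. In particular, $\mathcal A$ contains all nonzero entire functions of exponential type. It is obviously closed under products and under entire quotients.

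Given finitely many functions $W\in\mathcal A$, choose $T_j\to\infty$ so that each $W^{T_j}$ converges in $L_{1,\rm loc}$ to a plurisubharmonic function $P_W$. Then
$$
P_{W_1W_2}=P_{W_1}+P_{W_2},\qquad P_W(\lambda\zeta)=\lambda P_W(\zeta),\quad\lambda>0 .\tag{7}
$$
The second relation holds because $W_t(\lambda\zeta)=\lambda W_{\lambda t}(\zeta)$, so that $W^T(\lambda\,\cdot)-\lambda W^T=O(1/\log T)$ in $L_{1,\rm loc}$. Both relations are valid everywhere, since a subharmonic function is the limit of its means over small balls.

For $F$ we have
$$
P_F(zy)=h(y\operatorname{Im}z),\qquad y\in\mathbb R^n,\quad z\in\mathbb C .\tag{8}
$$
Indeed, $|F(\zeta)|\le F(0)e^{h(\operatorname{Im}\zeta)}$ gives $P_F(\zeta)\le h(\operatorname{Im}\zeta)$. Moreover, $F_t(iy)\to h(y)$, whence $P_F(iy)=h(y)$. By the maximum principle, (8) holds for $\operatorname{Im}z>0$. Replacing $y$ with $-y$, we get it for almost all $z$, and therefore for all $z$.

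The following lemma is standard (cf. [15, Chapter 16]), and we include its short proof.

**Lemma 3.** *Let $P\not\equiv-\infty$ be plurisubharmonic and positively homogeneous of degree one, and let $P\le0$ on $\mathbb R^n$. Then $p(y)=P(iy)$ is a finite sublinear function on $\mathbb R^n$, and $P(x+iy)\le p(y)$ for all $x,y\in\mathbb R^n$.*

*Proof.* Let $a>p(y)$. The function $z\mapsto P(x+zy)-a\operatorname{Im}z$ is subharmonic or identically $-\infty$. It is nonpositive on the real axis and does not exceed $C(1+|z|)$. At $z=i\tau$ it equals $\tau\big(P(x/\tau+iy)-a\big)$, which is negative for large $\tau$ by upper semicontinuity. The Phragmén–Lindelöf principle, applied in two quadrants and then in the upper half-plane, shows that this function is nonpositive there.

Thus $p(y)=\sup_xP(x+iy)$. Consequently, the upper semicontinuous function $\zeta\mapsto p(\operatorname{Im}\zeta)$ is plurisubharmonic. Being independent of $\operatorname{Re}\zeta$, it is finite and convex. $\square$

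The next lemma is the point where Lemma 1 enters.

**Lemma 4.** *Let $D$ be admissible, and let $\nabla F=0$ at every real point of $\operatorname{supp}D$. Then the function $g$ from Lemma 2 satisfies $P_g\equiv0$.*

*Proof.* Put $W=F/g\in\mathcal A$. We first show that $P_g=0$ on $\mathbb R^n$. Let $y\in\mathbb R^n$. By (7) and (8), the subharmonic functions $P_g(zy)$ and $P_W(zy)$ have a harmonic sum in the half-plane $\operatorname{Im}z>0$. So $P_g(zy)$ is harmonic there and, being homogeneous, is a linear function of $\operatorname{Re}z$ and $\operatorname{Im}z$. As $P_g$ is invariant under $\zeta\mapsto-\zeta$ and $\zeta\mapsto\bar\zeta$, we obtain
$$
P_g(zy)=P_g(iy)\,|\operatorname{Im}z|
$$
off the real axis, and hence everywhere. In particular, $P_g(y)=0$. By Lemma 3, the even function $p(y)=P_g(iy)$ is a seminorm.

Let us prove that $p(\theta_0)=0$ for $\theta_0\in\operatorname{supp}S_K$. Since $g$ is even and divides $F$, formula (1) shows that $g(z\theta)$ divides $X_\theta(z)$ for every $\theta\in\mathbb S$. If $g(t\theta)=0$ for a real $t$, then both $F$ and $\nabla F$ vanish at $\pm t\theta$, and $t$ is a multiple zero of $X_\theta$. Therefore,
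$$
\int_0^r\frac{\mathsf n_\theta(\tau)}\tau\,d\tau\le N_\theta(r).
$$
Fix $M>1$ and let $\theta=\theta_{Mt}$ be given by Lemma 1. Splitting the integral in (6) at $\tau=Mt$, we get
$$
\log|g(it\theta)|\le N_\theta(Mt)+\frac{Ct}M=\frac{Ct}M+o(t),\qquad t\to\infty,
$$
where $C$ does not depend on $M$. The last assertion of Proposition 3 gives $F(it\theta)\ge ct^{-n}e^{th(\theta)}$. Hence
$$
\liminf_{t\to\infty}W_t(i\theta_{Mt})\ge h(\theta_0)-C/M .\tag{9}
$$

Let $B\subset\mathbb C^n$ be the ball of radius $\delta<1$ centred at $i\theta_0$, and put $d_t=|\theta_{Mt}-\theta_0|\to0$. Let $A$ be an upper bound of all $W_t$ on a sufficiently large fixed ball. The ball of radius $\delta+d_t$ centred at $i\theta_{Mt}$ contains $B$. Applying the sub-mean value inequality in this larger ball to the nonpositive function $W_t-A$, we obtain
$$
W_t(i\theta_{Mt})-A\le\Big(\frac\delta{\delta+d_t}\Big)^{2n}\frac1{|B|}\int_B(W_t-A).
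$$
So, by (9), the lower limit of the means of $W_t$ over $B$ is at least $h(\theta_0)-C/M$. Averaging in $t$ gives the same bound for the mean of $P_W$ over $B$. Letting $M\to\infty$ and $\delta\to0$, we get $P_W(i\theta_0)\ge h(\theta_0)$. By (7) and (8), this means that $p(\theta_0)\le0$.

The set $\operatorname{supp}S_K$ spans $\mathbb R^n$, because $\int_{\partial K}|e\cdot\nu|\,d\sigma>0$ for every $e\ne0$. Thus the seminorm $p$ vanishes identically, and Lemma 3 gives $P_g\le0$ on $\mathbb C^n$. A plurisubharmonic function bounded above on $\mathbb C^n$ is constant, so $P_g\equiv0$. $\square$

## 4. Solution of Inverse Problems 1 and 2

Both theorems reduce to the following lemma, in which $u\ne0$ is a compactly supported distribution.

**Lemma 5.** *Let $D$ and $g$ be as in Lemma 4, and suppose that $V=g\hat u/F$ is entire. Then $\operatorname{ch}u$ contains a translate of $K$. If $V$ is even, then $K\subset\operatorname{ch}u$.*

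*Proof.* The functions $F$, $g$, $\hat u$ and $V$ belong to $\mathcal A$, and we choose one sequence $T_j$ for all of them. Let $H$ be the support function of $\operatorname{ch}u$. By (7), Lemma 4 and the Paley–Wiener–Schwartz estimate,
$$
P_V(\zeta)+P_F(\zeta)=P_{\hat u}(\zeta)\le H(\operatorname{Im}\zeta).
$$
According to (8), $P_F=0$ on $\mathbb R^n$, and so $P_V\le0$ there. By Lemma 3, the function $q(y)=P_V(iy)$ is finite and sublinear, and (8) gives $h+q\le H$. There exists $a\in\mathbb R^n$ with $q(y)\ge a\cdot y$ for all $y$, whence $K+a\subset\operatorname{ch}u$. If $V$ is even, then so is $q$, and one can take $a=0$. $\square$

We shall also use the following elementary fact. Suppose that a holomorphic function $G$, real on $\mathbb R^n$, has a real zero $\xi_0$ with $\nabla G(\xi_0)\ne0$. Then any entire function vanishing at the real zeros of $G$ near $\xi_0$ vanishes at all its complex zeros near $\xi_0$. To see this, take $G$ as one of the local coordinates.

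*Proof of Theorem 3.* As $f$ is real, the distribution $\bar u$ satisfies the same hypothesis as $u$. Then so does $u+\bar u$, which is nonzero because $\hat u\overline F\not\equiv0$ on $\mathbb R^n$. Its support lies in that of $u$, so we may assume that $u$ is real.

Consider the meromorphic function $\Phi=\hat u/F$. At the real points where $F\ne0$ we have $\Phi\ge0$ and $\Phi(-\xi)=\overline{\Phi(\xi)}=\Phi(\xi)$. Hence $\Phi$ is even and $\Phi(\bar\zeta)=\overline{\Phi(\zeta)}$. Its polar divisor $D$ is therefore admissible. Let $g$ correspond to $D$ by Lemma 2. The function $V=g\Phi$ is entire, even and real on $\mathbb R^n$, and it does not vanish identically on any component of $D$.

Suppose that $\nabla F(\xi_0)\ne0$ at a real point $\xi_0\in\operatorname{supp}D$. Since $g$ divides $F$, we also have $\nabla g(\xi_0)\ne0$. By the fact above, there is a real zero of $g$ close to $\xi_0$ at which $V\ne0$. Near this point $g$ changes sign, and so does $\Phi=V/g$. This contradicts $\Phi\ge0$.

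Thus $D$ satisfies the hypothesis of Lemma 4, and Lemma 5 gives $K\subset\operatorname{ch}u$. For two convex bodies with the same phase, this yields both inclusions. $\square$

*Proof of Theorem 4.* Now $F$ is even and real on $\mathbb R^n$. Let $D_0$ be the sum of those irreducible components of $\{F=0\}$ that contain a real point where $\nabla F\ne0$. Each of them enters $\operatorname{div}F$ with multiplicity one, and the divisor $D=\operatorname{div}F-D_0$ is admissible.

A real zero of $F$ with $\nabla F\ne0$ lies on exactly one component, and this component belongs to $D_0$. So such a point is not in $\operatorname{supp}D$, and the hypothesis of Lemma 4 holds.

By the fact above, $\hat u$ vanishes on an open piece of each component of $D_0$, and hence on the whole component. Therefore $g\hat u/F$ is entire, and by Lemma 5 the set $\operatorname{ch}u$ contains a translate of $K$.

Finally, if two origin-symmetric convex bodies have the same real zeros, then each contains a translate of the other. So they are translates of one another, and by symmetry they coincide. $\square$

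*Proof of Corollary 1.* If $K+a\subset\Omega$, then the nonzero function $f(\cdot-a)\in L_2(\Omega)$ is orthogonal to the system. Conversely, a nonzero $u\in L_2(\Omega)$ orthogonal to the system satisfies the hypothesis of Theorem 4. Then $\Omega\supset\operatorname{ch}u$ contains a translate of $K$. $\square$
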